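\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\curr}{\mathrm{Curr}(S)}
\newcommand{\sqext}{\sqrt{\mathrm{Ext}_{X}}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\supp}{\operatorname{supp}}

\title{On extremal metrics and conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth conformal metric on a closed hyperbolic Riemann surface realizes the extremal length of some geodesic current if and only if it has no conjugate points. It follows that the smooth $L^2$-limits of extremal metrics of closed curves are exactly the area-one metrics without conjugate points. We also show that a pair of conjugate points on an oriented surface always allows one to lower the area conformally without shortening any closed curve.
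\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two, and let $X$ be a point of its Teichm\"uller space $\T$. The extremal length of a multi-curve on $X$ is the supremum of the ratio $(\text{length})^2/\text{area}$ over all conformal metrics. For a simple multi-curve the supremum is attained by the flat metric of a quadratic differential \cite{Jenkins,Strebel}. No such description is available once the curves cross; see \cite[Section 4.8]{GT} and \cite{HZ}.

The natural setting for this problem is Bonahon's space $\curr$ of geodesic currents. We write $\ell_\rho$ for the length function of a conformal metric $\rho$ (Definition \ref{defi.ext}). Our starting point is the following.

\begin{thm}[Bonahon \cite{Bonahon}, Mart\'inez-Granado--Thurston \cite{GT}, Masai \cite{Masai}]\label{thm.known}
Let $X\in\T$.
\begin{enumerate}
\item Positive multiples of closed curves are dense in $\curr$. The currents of hyperbolic length at most a given constant form a compact set.
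\item The function $\sqext$ and the function $\ell_\rho$ of any allowable metric $\rho$ extend continuously to $\curr$.
\item Every $\mu\in\curr$ satisfies
\begin{equation}\label{eq.sup}
\sqext(\mu)=\sup_\rho\frac{\ell_\rho(\mu)}{\sqrt{\area(\rho)}}.
\end{equation}
When $\mu$ is the Liouville current $L_X$, the hyperbolic metric attains the supremum.
\end{enumerate}
\end{thm}

Thus both flat metrics and the hyperbolic metric are extremal, and we ask which metrics are. The question can be posed without knowing that the supremum is attained. For $\mu\neq0$, all maximizing sequences of area one in \eqref{eq.sup} converge in $L^2$ to one and the same metric (Proposition \ref{prop.limit}). We denote it by $\rho_\mu$ and call it the \emph{extremal metric} of $\mu$. A metric of area one that attains the supremum equals $\rho_\mu$ almost everywhere.

Our main result answers the question for smooth metrics. Throughout, a \emph{smooth} metric is $C^\infty$ and nowhere zero.

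\begin{thm}\label{thm.main}
Let $X\in\T$.
\begin{enumerate}
\item Let $\mu\in\curr$ be non-zero, and let $U\subset X$ be an open set on which $\rho_\mu$ is smooth. Then no geodesic segment of $\rho_\mu$ in $U$ has conjugate endpoints.
\item For a smooth conformal metric $\rho$ of area one on $X$, the following are equivalent.
\begin{enumerate}
\item The metric $\rho$ has no conjugate points.
\item The metric $\rho$ attains the supremum in \eqref{eq.sup} for some $\mu\neq 0$.
\item There are closed curves $\gamma_n$ such that $\rho_{\gamma_n}\to\rho$ in $L^2$.
\item Every smooth conformal metric $\rho'$ with $\ell_{\rho'}(\gamma)\geq\ell_\rho(\gamma)$ for all closed curves $\gamma$ has area at least one.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk.new}
That (a) implies the other conditions follows from the averaging argument of Katok \cite{Katok}, which is used for the hyperbolic metric in \cite{Masai}. Area inequalities like (d), across conformal classes, are proved by Croke--Dairbekov \cite{CD} in negative curvature and by Cossarini--Sabourau \cite{CS} for Anosov surfaces.

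The new statements are part (1) and the converse implications. Extremality concerns shortest curves only, yet it constrains \emph{every} geodesic. Remark \ref{rmk.subtle} explains the difficulty. We do not prove that $\rho_\mu$ is smooth anywhere, and part (1) says nothing about geodesics that cross its singular set.
\end{rmk}

Part (1) is deduced from the following theorem, which is a statement of Riemannian geometry in its own right.

\begin{thm}\label{thm.tight}
Let $(U,g)$ be an oriented Riemannian surface containing a geodesic segment with conjugate endpoints. Then there are a compact set $D\subset U$, a smooth function $\psi$ supported in $D$, and $t_0>0$ with the following property. Let $(M,g')$ be any closed oriented Riemannian surface that contains a neighborhood of $D$ isometrically. Then for $0<t<t_0$ we have
\[
\area(e^{2t\psi}g')<\area(g'),\qquad
\ell_{e^{2t\psi}g'}(\gamma)\geq\ell_{g'}(\gamma)\quad\text{for every closed curve }\gamma\subset M.
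\]
\end{thm}

Orientability is needed, since the round projective plane is extremal by Pu's inequality \cite{Pu}. So is dimension two: by H\"older's inequality, the product metric on $S^2\times S^1$ has least volume among the conformal metrics in which no circle fiber is shorter.

The function $\psi$ is built from a pointwise identity on the unit tangent bundle (Lemma \ref{lem.identity}). This identity was suggested by the commutator formula of Pestov and Uhlmann \cite{PU} for the fiberwise Hilbert transform. Han \cite{Han} has used related fiberwise Fourier analysis to study invariant measures that project to the area measure. Our proof of the identity is direct.

The appendix contains applications. We show that extremal metrics of closed curves need not be non-positively curved, and that two-dimensional minimal fillings have no interior conjugate points.

\section{Geodesic flow and extremal metrics}\label{sec.2}

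Fix $X\in\T$. We divide each conformal metric by the hyperbolic one and regard it as a function on $X$. We write $\|\cdot\|$ for the $L^2$-norm with respect to hyperbolic area, so that $\area(\rho)=\|\rho\|^2$.

\begin{defi}\label{defi.ext}
A conformal metric $\rho$ is \emph{allowable} if it is a non-negative Borel function with $0<\|\rho\|<\infty$. The \emph{$\rho$-length} $L_\rho(\alpha)$ of a rectifiable curve $\alpha$ is the integral of $\rho$ along $\alpha$ with respect to hyperbolic arclength. For a closed curve $\gamma$, let $\ell_\rho(\gamma)$ be the infimum of $L_\rho$ over the free homotopy class of $\gamma$. We extend $\ell_\rho$ linearly to weighted multi-curves, and then to $\curr$ by Theorem \ref{thm.known}. For a Riemannian metric $g$ we define $L_g$ and $\ell_g$ in the same way.
\end{defi}

By density and continuity, a linear inequality between length functions that holds for all closed curves holds for all currents. In particular $\ell_\rho(\mu)$ is monotone and homogeneous in $\rho$, and
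\begin{equation}\label{eq.super}
\ell_{\rho+\rho'}(\mu)\geq\ell_\rho(\mu)+\ell_{\rho'}(\mu).
\end{equation}
We abbreviate $E(\mu):=\sqext(\mu)$. This number is positive when $\mu\ne0$.

The next proposition adapts the classical construction of generalized extremal metrics; compare \cite[Theorem 12]{Rodin}.

\begin{prop}\label{prop.limit}
For $\mu\neq0$, all maximizing sequences of area one in \eqref{eq.sup} converge in $L^2$ to a common limit $\rho_\mu$. The set
\[
\mathcal E_X:=\{\rho_\mu\mid \mu\in\curr,\ \mu\ne0\}
\]
is compact in $L^2$, and the extremal metrics of closed curves are dense in it.
\end{prop}

\begin{proof}
Suppose that $\rho$ and $\rho'$ have area one and give $\mu$ length at least $(1-\epsilon)E(\mu)$, where $0<\epsilon<1$. By \eqref{eq.super} and \eqref{eq.sup} we have $\|\rho+\rho'\|\geq2(1-\epsilon)$. The parallelogram law gives $\|\rho-\rho'\|^2\leq8\epsilon$. This proves the first claim, and also the estimate $\|\rho-\rho_\mu\|^2\leq8\epsilon$.

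The condition $\ell_\rho(\mu)>(1-\epsilon)E(\mu)$ is open in $\mu$. Hence the estimate shows that $\mu\mapsto\rho_\mu$ is continuous. This map is invariant under scaling of $\mu$, so the remaining claims follow from Theorem \ref{thm.known}(1).
\end{proof}

We shall need to replace allowable metrics by smooth ones.

\begin{lem}\label{lem.smooth}
There are a constant $C$ and, for small $\delta>0$, positivity-preserving linear maps $A_\delta:L^2(X)\to C^\infty(X)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\sup|A_\delta f|\leq C_\delta\|f\|$ for some constant $C_\delta$.
\item[(ii)] As $\delta\to0$, we have $A_\delta f\to f$ in $L^2$. The convergence is locally uniform on any open set where $f$ is continuous.
\item[(iii)] Every allowable $\rho$ satisfies $\ell_{A_\delta\rho}\geq(1-C\delta)\ell_\rho$.
\end{enumerate}
In particular, the supremum in \eqref{eq.sup} may be taken over smooth metrics.
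\end{lem}

\begin{proof}
Embed $X$ smoothly in some $\R^n$, and let $\Pi$ be the nearest point projection from a tubular neighborhood. For $|a|\leq\delta$, the map $F_a(x):=\Pi(x+a)$ is a diffeomorphism of $X$. It is isotopic to the identity and $O(\delta)$-close to it in $C^1$. Let $\eta_\delta$ be a smooth probability density supported in $\{|a|\leq\delta\}$, and put
\[
A_\delta f:=\int (f\circ F_a)\,\eta_\delta(a)\,da .
\]
This is the restriction to $X$ of a mollification of the locally square integrable function $f\circ\Pi$. So it is smooth, and (i) holds. Property (ii) follows from the corresponding convergence $f\circ F_a\to f$. For a rectifiable closed curve $\alpha$, Fubini's theorem gives
\[
L_{A_\delta\rho}(\alpha)\geq(1-C\delta)\int L_\rho(F_a\circ\alpha)\,\eta_\delta(a)\,da\geq(1-C\delta)\ell_\rho(\alpha),
\]
which proves (iii). For the last claim, use the metrics $A_\delta\rho+\delta$.
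\end{proof}

\begin{lem}\label{lem.sequence}
Suppose that $\rho_\mu$ is smooth on an open set $U$, and let $D\subset U$ be compact. Then there are smooth metrics $\rho_\delta$ on $X$, all equal to $\rho_\mu$ on a fixed neighborhood of $D$, such that
\[
\lim_{\delta\to0}\|\rho_\delta\|=1,\qquad \liminf_{\delta\to0}\ell_{\rho_\delta}(\mu)\geq E(\mu).
\]
\end{lem}

\begin{proof}
Put $f_\delta:=A_\delta\rho_\mu+\delta$, and let $(h_n)$ be a maximizing sequence of area one. For fixed $\delta$, Lemma \ref{lem.smooth}(i) gives $A_\delta h_n\leq f_\delta$ for large $n$. Hence $\ell_{f_\delta}(\mu)\geq(1-C\delta)E(\mu)$ by (iii).

Choose a smooth function $\chi:X\to[0,1]$ that is compactly supported in $U$ and equals $1$ near $D$. By (ii), the number $a_\delta:=\max_{\supp\chi}f_\delta/\rho_\mu$ tends to $1$. The metric
\[
\rho_\delta:=\chi\rho_\mu+(1-\chi)f_\delta/a_\delta
\]
is at least $f_\delta/a_\delta$ and converges to $\rho_\mu$ in $L^2$. Both claims follow.
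\end{proof}

We now prove the easier direction of Theorem \ref{thm.main}. As in \cite{Bonahon,Masai}, we close up long geodesic segments. We average over all segments, so ergodicity is not required.

\begin{prop}\label{prop.converse}
Let $\rho_0$ be a smooth conformal metric of area one without conjugate points. Then $\rho_0$ attains the supremum in \eqref{eq.sup} for some $\mu\neq0$.
\end{prop}

\begin{proof}
In this proof, $C$ denotes constants depending only on $X$ and $\rho_0$. Let $\varphi_t$ be the geodesic flow of $\rho_0$, and let $\lambda$ be its Liouville probability measure. Given a unit vector $v$ and $T>0$, lift the segment $\{\varphi_t(v)\}_{0\leq t\leq T}$ to the universal cover. We start the lift at a point $x$ of a fixed bounded Borel fundamental domain, and call its endpoint $y$. By the Cartan--Hadamard theorem, all geodesics in the universal cover are minimizing. Hence $d_{\rho_0}(x,y)=T$.

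The hyperbolic geodesic flow has the specification property \cite{Bowen}. Thus the hyperbolic segment $[x,y]$ is shadowed by a closed hyperbolic geodesic whose length differs from that of $[x,y]$ by at most $C$. This gives a deck transformation $\gamma\neq1$ whose axis passes within distance $C$ of $x$, and such that $\gamma x$ is within distance $C$ of $y$.

By the Morse lemma, a $\gamma$-invariant lift of a $\rho_0$-shortest representative of $\gamma$ lies within Hausdorff distance $C$ of that axis. So it contains a point $x'$ within distance $C$ of $x$, and
\begin{equation}\label{eq.lower}
\ell_{\rho_0}(\gamma)=d_{\rho_0}(x',\gamma x')\geq T-C.
\end{equation}
On the other hand, the original segment followed by a short arc represents $\gamma$. Hence every smooth $\rho$ satisfies
\begin{equation}\label{eq.upper}
\ell_\rho(\gamma)\leq\int_0^T\frac{\rho}{\rho_0}(\varphi_t(v))\,dt+C\max\rho .
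\end{equation}

Let $\gamma(v,T)$ be the first such element in a fixed enumeration of the deck group. For fixed $T$ it depends measurably on $v$ and takes finitely many values. Therefore
\[
c_T:=\frac1T\int\gamma(v,T)\,d\lambda(v)
\]
is a weighted multi-curve. Integrate \eqref{eq.lower} and \eqref{eq.upper}. The invariance of $\lambda$ and the Cauchy--Schwarz inequality give
\[
\ell_{\rho_0}(c_T)\geq1-\frac CT,\qquad
\ell_\rho(c_T)\leq\int_X\rho\rho_0+\frac{C\max\rho}{T}\leq\|\rho\|+\frac{C\max\rho}{T}.
\]
By Theorem \ref{thm.known}(1), $c_T$ converges to a current $\mu$ along some sequence $T\to\infty$. Then $\ell_{\rho_0}(\mu)\geq1$, while $\ell_\rho(\mu)\leq\|\rho\|$ for all smooth $\rho$. By Lemma \ref{lem.smooth} we conclude that $E(\mu)=\ell_{\rho_0}(\mu)=1$.
\end{proof}

\begin{rmk}\label{rmk.subtle}
If nearly shortest curves miss an open set, one can lower the metric there, so it is not extremal; see \cite[Appendix A]{Masai}. Conjugate points give much less. They only produce an open set of \emph{directions} that shortest curves miss. Shortest curves may still be dense in the surface, and then lowering the metric anywhere shortens one of them. We therefore need a function that has negative integral over the surface, but non-negative integral along every closed geodesic that misses these directions. The next section constructs one.
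\end{rmk}

\section{Conjugate points}\label{sec.3}

Let $(U,g)$ be an oriented Riemannian surface, not necessarily complete, with curvature $K$ and Laplacian $\Delta=\operatorname{tr}\operatorname{Hess}$. Let $p:T^1U\to U$ be the unit tangent bundle. We regard functions on $U$ as functions on $T^1U$.

\subsection{An identity on the unit tangent bundle}

Let $Z$ be the generator of the geodesic flow $\varphi_t$, and let $V$ be the generator of the fiber rotations $R_\theta$. Let $H:=[V,Z]$, so that $H(v)$ is the horizontal lift of $R_{\pi/2}v$. We use the standard formulas
\begin{equation}\label{eq.structure}
[Z,H]=KV,\qquad \Delta u=Z^2u+H^2u\quad\text{for }u\in C^\infty(U).
\end{equation}
For a function $w$ on $T^1U$ we write $w_\theta:=w\circ R_\theta$.

\begin{lem}\label{lem.identity}
Let $w\in C^\infty_c(T^1U)$, and let $u:=\int_0^{2\pi}w_\theta\,d\theta\in C_c^\infty(U)$. On the open set
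\[
\mathcal O:=\{v\in T^1U\mid v\notin\supp w\text{ and }-v\notin\supp w\}
\]
we have
\begin{equation}\label{eq.identity}
\Delta u=\int_0^{2\pi}\frac{(Z^2w+Kw)_\theta}{\sin^2\theta}\,d\theta+Z\Phi,
\end{equation}
where
\[
\Phi:=\int_0^{2\pi}\Big((1-\cot^2\theta)\,Z(w_\theta)-2\cot\theta\,H(w_\theta)\Big)\,d\theta .
\]
The function $\Phi$ is smooth on $\mathcal O$ and vanishes over the complement of $p(\supp w)$.
\end{lem}

\begin{proof}
Near any point of $\mathcal O$, the function $w_\theta$ vanishes identically for all $\theta$ close to $\pi\mathbb Z$. So all the integrands below are smooth and periodic in $\theta$. The statements about $\Phi$ follow.

Write $c=\cos\theta$ and $s=\sin\theta$. Since $R_\theta$ preserves the horizontal distribution, we have $(Zf)_\theta=(cZ+sH)f_\theta$ for every $f$. We apply this twice, and use $HZ=ZH-KV$ and $Vw_\theta=\partial_\theta w_\theta$. This gives
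\[
(Z^2w)_\theta=c^2Z^2(w_\theta)+2cs\,ZH(w_\theta)+s^2H^2(w_\theta)-cs\,K\,\partial_\theta w_\theta .
\]
Divide by $s^2$ and integrate in $\theta$. Integration by parts turns the last term into
\[
-K\int_0^{2\pi}\cot\theta\;\partial_\theta w_\theta\,d\theta=-K\int_0^{2\pi}\frac{w_\theta}{\sin^2\theta}\,d\theta .
\]
Therefore
\[
\int_0^{2\pi}\frac{(Z^2w+Kw)_\theta}{\sin^2\theta}\,d\theta
=\int_0^{2\pi}\Big(\cot^2\theta\,Z^2(w_\theta)+2\cot\theta\,ZH(w_\theta)+H^2(w_\theta)\Big)d\theta .
\]
By \eqref{eq.structure} we have $\Delta u=\int_0^{2\pi}\big(Z^2(w_\theta)+H^2(w_\theta)\big)\,d\theta$. The difference of these two equations is \eqref{eq.identity}.
\end{proof}

\subsection{Subsolutions of the Jacobi equation}

Along each geodesic, the operator $Z^2+K$ in \eqref{eq.identity} is the Jacobi operator. Conjugate points give it a compactly supported strict subsolution.

From now on, assume that $U$ contains a geodesic segment with conjugate endpoints. Extend it slightly at both ends to a unit speed geodesic $\sigma:[0,b]\to U$. Then $\sigma$ has a pair of conjugate points in $(0,b)$.

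\begin{lem}\label{lem.ode}
There are $\kappa>0$ and a non-zero function $y\in C^\infty_c((0,b))$ such that
\[
y\geq0,\qquad y''+(K\circ\sigma)\,y\geq2\kappa y .
\]
\end{lem}

\begin{proof}
The zeros of a non-trivial solution of the Jacobi equation are simple, so they persist under small changes of the coefficient. Put $k:=K\circ\sigma-3\kappa$ with $\kappa>0$ small. Then $y_0''+ky_0=0$ has a solution that vanishes at the ends of some interval $[a',b']\subset(0,b)$ and is positive in between.

For $\eta>0$, define $y:=y_0e^{-\eta/y_0}$ on $(a',b')$ and $y:=0$ elsewhere. This function is smooth. On $(a',b')$ a direct computation gives
\[
y''+ky=Qy,\qquad Q:=\frac{\eta}{y_0}\left(\frac{\eta}{y_0}\cdot\frac{(y_0')^2}{y_0^2}-k\right).
\]
It suffices to show that $Q\geq-\kappa$ for small $\eta$. Fix $B>\max|k|$. Where $\eta/y_0\leq\kappa/B$, the inequality is clear. Elsewhere we have $y_0<B\eta/\kappa$. For small $\eta$ such points are close to $a'$ or $b'$, where $|y_0'|$ is bounded away from zero. Hence $(y_0')^2/y_0^2\geq B^2/\kappa$ at these points, and $Q\geq0$ there.
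\end{proof}

Choose a compact neighborhood $N\subset T^1U$ of $\dot\sigma(0)$ so small that the following holds for every $v\in N$:
\begin{itemize}
\item the geodesic of $v$ is defined on $[0,b]$ and has a pair of conjugate points in $(0,b)$;
\item we have $|K(\varphi_r(v))-K(\sigma(r))|\leq\kappa$ for all $r\in[0,b]$.
\end{itemize}
Define the compact set
\[
\mathcal N:=\{\pm\varphi_r(v)\mid v\in N,\ 0\leq r\leq b\}.
\]

\begin{lem}\label{lem.w}
There is a non-zero function $w\in C_c^\infty(T^1U)$, supported in the interior of $\mathcal N$, such that $w\geq0$ and $Z^2w+Kw\geq\kappa w$.
\end{lem}

\begin{proof}
Let $\beta\geq0$ be a non-zero smooth function supported in the interior of $N$. Put
\[
w:=\int_0^b y(r)\,\beta\circ\varphi_{-r}\,dr ,
\]
where $\beta\circ\varphi_{-r}$ is extended by zero outside $\varphi_r(N)$. The support of $w$ lies in $\bigcup_r\varphi_r(\supp\beta)$, and hence in the interior of $\mathcal N$. Since $Z(\beta\circ\varphi_{-r})=-\partial_r(\beta\circ\varphi_{-r})$, two integrations by parts give
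\[
(Z^2w+Kw)(v)=\int_0^b\big(y''(r)+K(v)y(r)\big)\,\beta(\varphi_{-r}(v))\,dr .
\]
Whenever $\beta(\varphi_{-r}(v))\neq0$, we have $K(v)\geq K(\sigma(r))-\kappa$. The claim now follows from Lemma \ref{lem.ode}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.tight}}

Apply Lemma \ref{lem.identity} to this function $w$. The resulting function $u$ is non-negative and non-zero. Since $1/\sin^2\theta\geq1$, we obtain
\begin{equation}\label{eq.key}
\Delta u-\kappa u\geq Z\Phi\qquad\text{on }T^1U\setminus\mathcal N .
\end{equation}
Let $D\subset U$ be a compact neighborhood of $p(\mathcal N)$. Let $\chi\geq0$ be a smooth function that is supported in $D$ and equals $1$ on $p(\supp w)$. We have $\int_U\Delta u=0$ and $\int_U u>0$. So we may fix $\epsilon>0$ such that
\begin{equation}\label{eq.psi}
\psi:=\Delta u-\kappa u+\epsilon\chi\qquad\text{satisfies}\qquad\int_U\psi<0 .
\end{equation}
The closure of $p^{-1}(D)\setminus\mathcal N$ is a compact subset of $\mathcal O$, and $\Phi$ vanishes over the complement of $p(\supp w)$. Hence there is a constant $C_0$ such that
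\begin{equation}\label{eq.VPhi}
|V\Phi|\leq C_0\chi\qquad\text{on }T^1U\setminus\mathcal N .
\end{equation}

\begin{prop}\label{prop.length}
There is $t_0>0$, depending only on $(U,g)$ and the choices above, with the following property. Let $(M,g')$ be a Riemannian surface that contains a neighborhood of $D$ isometrically, and put $g_t:=e^{2t\psi}g'$ with $0<t<t_0$. Let $\alpha$ be a $g_t$-geodesic of one of two kinds:
\begin{enumerate}
\item[(i)] a closed geodesic whose periodic extension has no conjugate points;
\item[(ii)] a compact segment without conjugate points whose endpoints lie outside $D$.
\end{enumerate}
Then $L_{g_t}(\alpha)\geq L_{g'}(\alpha)$.
\end{prop}

\begin{proof}
Extend $\psi$, $\chi$, $u$ and $\Phi$ by zero over $M\setminus D$. Every $v\in\mathcal N$ is tangent to a $g$-geodesic segment that lies in the interior of $D$ and has a pair of conjugate points in its own interior. This property persists under small changes of $v$ and $C^2$-small changes of the metric. As $\mathcal N$ is compact, there is $t_0$ such that for $t<t_0$ every direction in $\mathcal N$ is tangent to a $g_t$-geodesic segment in $D$ with conjugate points.

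If $\alpha$ had a tangent direction in $\mathcal N$, then $\alpha$ (or its periodic extension) would contain such a segment. In case (ii) this is because the endpoints of $\alpha$ are outside $D$. So the tangent directions of $\alpha$ avoid $\mathcal N$.

Parametrize $\alpha$ by $g'$-arclength $s$, and let $k_\alpha$ be its geodesic curvature with respect to $g'$. Since $\alpha$ is a geodesic of $e^{2t\psi}g'$, we have $|k_\alpha|\leq t\max|d\psi|$. The curve $\dot\alpha$ in the unit tangent bundle of $g'$ has velocity $Z+k_\alpha V$. Either $\alpha$ is closed, or $\Phi(\dot\alpha)$ vanishes at both ends. In both cases
\[
\int Z\Phi(\dot\alpha)\,ds=-\int k_\alpha\,V\Phi(\dot\alpha)\,ds .
\]
Combining this with \eqref{eq.key}, \eqref{eq.psi} and \eqref{eq.VPhi}, we get
\[
\int_\alpha\psi\,ds\geq\big(\epsilon-tC_0\max|d\psi|\big)\int_\alpha\chi\,ds .
\]
After decreasing $t_0$, the right-hand side is non-negative. Therefore
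\[
L_{g_t}(\alpha)=\int_\alpha e^{t\psi}\,ds\geq L_{g'}(\alpha)+t\int_\alpha\psi\,ds\geq L_{g'}(\alpha).\qedhere
\]
\end{proof}

Now let $M$ be closed and oriented. The change of area is
\begin{equation}\label{eq.area}
\area(g_t)-\area(g')=\int_D(e^{2t\psi}-1).
\end{equation}
It does not depend on $M$. By \eqref{eq.psi} it is negative for $0<t<t_0$, after decreasing $t_0$ once more.

For a contractible curve both lengths in Theorem \ref{thm.tight} are zero. Let $\gamma$ be non-contractible, and let $\alpha$ be a $g_t$-shortest curve in its free homotopy class. Since $M$ is oriented, normal fields along $\alpha$ are periodic functions $f$. The second variation formula gives
\[
\int_\alpha\big((f')^2-K_tf^2\big)\geq0
\]
for all such $f$, where $K_t$ and arclength refer to $g_t$. The first periodic eigenfunction of $f\mapsto-f''-K_tf$ is thus a positive function with $f''+K_tf\leq0$. By Sturm comparison, the periodic extension of $\alpha$ has no conjugate points. Proposition \ref{prop.length} now gives
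\[
\ell_{g_t}(\gamma)=L_{g_t}(\alpha)\geq L_{g'}(\alpha)\geq\ell_{g'}(\gamma).
\]
This proves Theorem \ref{thm.tight}. \qed

\subsection{Proof of Theorem \ref{thm.main}}

We begin with (1). Suppose that a geodesic segment of $\rho_\mu$ in $U$ has conjugate endpoints. Take $D$, $\psi$ and $t_0$ from Theorem \ref{thm.tight}, and fix $t\in(0,t_0)$. Let $\rho_\delta$ be the smooth metrics of Lemma \ref{lem.sequence}. They agree with $\rho_\mu$ near $D$, so Theorem \ref{thm.tight} applies to each of them.

The resulting inequality between length functions passes from closed curves to $\mu$. By \eqref{eq.area}, there is therefore a number $a>0$, independent of $\delta$, such that
\[
\ell_{e^{t\psi}\rho_\delta}(\mu)\geq\ell_{\rho_\delta}(\mu),\qquad \|e^{t\psi}\rho_\delta\|^2=\|\rho_\delta\|^2-a .
\]
By \eqref{eq.sup} we get $\ell_{\rho_\delta}(\mu)^2\leq E(\mu)^2(\|\rho_\delta\|^2-a)$. Letting $\delta\to0$ yields $E(\mu)^2\leq(1-a)E(\mu)^2$. This is impossible, since $E(\mu)>0$.

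We turn to (2). Proposition \ref{prop.converse} shows that (a) implies (b). If (b) holds, then $\rho\in\mathcal E_X$, and (c) follows from Proposition \ref{prop.limit}. If (c) holds, then $\rho\in\mathcal E_X$ because $\mathcal E_X$ is closed, and (a) follows from (1) with $U=X$.

Next, assume (b) and let $\rho'$ be as in (d). Then
\[
E(\mu)=\ell_\rho(\mu)\leq\ell_{\rho'}(\mu)\leq E(\mu)\|\rho'\|,
\]
so (d) holds. Finally, (d) implies (a) by Theorem \ref{thm.tight} with $U=M=X$. \qed

\appendix
\section{Curvature of extremal metrics and minimal fillings}

We first record two statements about extremal metrics that involve no regularity assumption on them.

\begin{coro}\label{coro.gap}
Let $\rho$ be a smooth conformal metric on an open set $U\subset X$, with a geodesic segment in $U$ whose endpoints are conjugate. Then
\[
\inf_{\mu\neq0}\|\rho_\mu-\rho\|_{L^2(U)}>0 .
\]
\end{coro}

\begin{proof}
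Otherwise the compactness of $\mathcal E_X$ gives a current $\mu$ with $\rho_\mu=\rho$ on $U$. This contradicts Theorem \ref{thm.main}(1).
\end{proof}

Call a conformal metric \emph{non-positively curved} if in each conformal chart it agrees almost everywhere with $e^h|dz|$ for some subharmonic function $h$. The flat metrics of holomorphic quadratic differentials and the hyperbolic metric are of this kind. In a related minimal area problem, Headrick and Zwiebach \cite{HZ} found regions of positive curvature numerically. For extremal length, non-positive curvature fails on every $X$.

\begin{coro}\label{coro.positive}
For every $X\in\T$, there is a closed curve whose extremal metric on $X$ is not non-positively curved.
\end{coro}

\begin{proof}
By solving Poisson's equation, one realizes any smooth $2$-form of integral $2\pi\chi(S)$ as the curvature form of a conformal metric. Choose a form that vanishes at one point and is negative elsewhere. The resulting metric is non-positively curved, and each of its geodesics meets negative curvature. Its geodesic flow is therefore Anosov \cite{Eberlein}.

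The Anosov property is open and excludes conjugate points \cite{Klingenberg}. Perturbing the form, we obtain a smooth conformal metric $\rho$ of area one that has no conjugate points and has positive curvature somewhere. By Theorem \ref{thm.main}, $\rho$ is the $L^2$-limit of extremal metrics $\rho_{\gamma_n}$ of closed curves.

Suppose that all the $\rho_{\gamma_n}$ are non-positively curved. In a chart, write $\rho_{\gamma_n}$ as $e^{h_n}|dz|$ and $\rho$ as $e^h|dz|$. For each real linear function $l$, the functions $e^{h_n+l}$ are subharmonic, and so is their limit $e^{h+l}$. Thus $\Delta h+|\nabla h+\nabla l|^2\geq0$ for all $l$. This forces $\Delta h\geq0$, contrary to the choice of $\rho$.
\end{proof}

Ivanov \cite{Ivanov} proved that a Riemannian disc in which any two points are joined by a unique geodesic has least area among the discs whose boundary distances are at least as large. Proposition \ref{prop.length} gives a statement in the opposite direction.

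\begin{coro}\label{coro.filling}
Let $(M,g)$ be a compact oriented Riemannian surface with boundary. Suppose that some geodesic segment in the interior of $M$ has conjugate endpoints. Then there is a conformal metric of smaller area that equals $g$ near $\partial M$ and does not decrease the distance between any two boundary points.
\end{coro}

\begin{proof}
Take $U$ to be the interior of $M$, and let $g_t=e^{2t\psi}g$ with $t>0$ small. Its area is smaller by \eqref{eq.psi}. Let $\alpha$ be a $g_t$-shortest path between two boundary points. Only finitely many components of $\alpha\setminus\partial M$ meet $D$. Each of them is an open minimizing geodesic, so it has no conjugate points. Its intersection with $D$ lies in a compact subsegment with endpoints outside $D$.

Proposition \ref{prop.length}(ii) applies to these subsegments, and $g_t=g$ along the rest of $\alpha$. Hence $L_{g_t}(\alpha)\geq L_g(\alpha)$, which proves the claim.
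\end{proof}

\begin{thebibliography}{MGT21}

\bibitem[Bon88]{Bonahon}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[Bow72]{Bowen}
R.~Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972), 1--30.

\bibitem[CD04]{CD}
C.~Croke and N.~Dairbekov, \emph{Lengths and volumes in Riemannian manifolds}, Duke Math. J. \textbf{125} (2004), 1--14.

\bibitem[CS26]{CS}
M.~Cossarini and S.~Sabourau, \emph{Marked length spectrum and area of surfaces with Anosov geodesic flow}, arXiv:2610.32489.

\bibitem[Ebe73]{Eberlein}
P.~Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. \textbf{8} (1973), 437--463.

\bibitem[Han26]{Han}
X.~Han, \emph{Invariant measures with uniform projection on surfaces and billiards}, arXiv:2611.18817.

\bibitem[HZ20]{HZ}
M.~Headrick and B.~Zwiebach, \emph{Minimal-area metrics on the Swiss cross and punctured torus}, Comm. Math. Phys. \textbf{377} (2020), 2287--2343.

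\bibitem[Iva02]{Ivanov}
S.~Ivanov, \emph{On two-dimensional minimal fillings}, St. Petersburg Math. J. \textbf{13} (2002), 17--25.

\bibitem[Jen57]{Jenkins}
J.~A.~Jenkins, \emph{On the existence of certain general extremal metrics}, Ann. of Math. \textbf{66} (1957), 440--453.

\bibitem[Kat88]{Katok}
A.~Katok, \emph{Four applications of conformal equivalence to geometry and dynamics}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 139--152.

\bibitem[Kli74]{Klingenberg}
W.~Klingenberg, \emph{Riemannian manifolds with geodesic flow of Anosov type}, Ann. of Math. \textbf{99} (1974), 1--13.

\bibitem[Mas25]{Masai}
H.~Masai, \emph{On the extremal length of the hyperbolic metric}, arXiv:2505.12400.

\bibitem[MGT21]{GT}
D.~Mart\'inez-Granado and D.~P.~Thurston, \emph{From curves to currents}, Forum Math. Sigma \textbf{9} (2021), e77.

\bibitem[PU05]{PU}
L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. \textbf{161} (2005), 1093--1110.

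\bibitem[Pu52]{Pu}
P.~M.~Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. \textbf{2} (1952), 55--71.

\bibitem[Rod74]{Rodin}
B.~Rodin, \emph{The method of extremal length}, Bull. Amer. Math. Soc. \textbf{80} (1974), 587--606.

\bibitem[Str84]{Strebel}
K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin, 1984.

\end{thebibliography}

\end{document}
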